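# A short proof of sign-changing blow-up for the Moser–Trudinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinazzi, Thizy and Vétois proved that on symmetric planar domains every energy level $\beta\ge4\pi$ of the Moser–Trudinger functional is unstable. They did so by gluing a cluster of $k$ bubbles to a sign-changing solution. We give a short, self-contained proof. Working in $W^{2,4}$, we ask that the solution have the same value and gradient as each bubble at its centre. One contraction and Brouwer's theorem then suffice.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain. Put $f(t)=te^{t^2}$ and $\Delta=\partial_1^2+\partial_2^2$. A *weight* is a positive function in $C^2(\overline\Omega)$. A *solution with weight $K$* is a function $u\in H^1_0(\Omega)$ such that
$$-\Delta u=Kf(u).$$
Solutions belong to $C^2(\overline\Omega)$, by Trudinger's inequality and elliptic regularity.

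For a weight $h$ and $\beta>0$, let $E_{h,\beta}$ be the set of critical points of $I_h(u)=\int_\Omega he^{u^2}$ on the sphere $\|\nabla u\|_2^2=\beta$. These are the solutions of energy $\beta$ with weight $\lambda h$ for some multiplier $\lambda>0$. We put $E_{h,0}=\{0\}$.

The level $\beta$ is *stable* if every sequence $u_n\in E_{h_n,\beta_n}$ with $h_n\to h$ in $C^2(\overline\Omega)$, $\beta_n\to\beta$ and bounded multipliers has a subsequence converging in $C^2(\overline\Omega)$.

### Known results

Levels below $4\pi$ are stable by Moser's inequality [M]. Positive blowing-up solutions were constructed by del Pino, Musso and Ruf [DMR]. Druet and Thizy [DT] showed that positive solutions of bounded energy can blow up only at levels in $4\pi\mathbb N$, with zero weak limit and at distinct points. Nonzero weak limits were found for perturbed nonlinearities in [MT, GMNP].

Martinazzi, Thizy and Vétois [MTV, Theorems 1.2 and 1.3] showed that all three conclusions of [DT] fail for sign-changing solutions. Their assumption is:

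**(A)** $0\in\Omega$, and for some even $l\ge2$ both $\Omega$ and $h$ are invariant under reflection in each line $\ell_j$ through $0$ of angle $j\pi/(2l)$, $0\le j<2l$.

Their proof, a long Lyapunov–Schmidt reduction in $H^1_0$, is the only one we know of.

### Statement

Let $B_\gamma$ be the radial solution of $-\Delta B=f(B)$ with $B(0)=\gamma$. The bubbles of [MTV, §3.1] are the functions $\mathcal B=\mathcal B[K,\gamma,\tau,r]\in H^1_0(\Omega)$ defined by
$$-\Delta\mathcal B=K(\tau)\,f\Big(B_\gamma\big(\sqrt{K(\tau)}\,(z-\tau)\big)\Big)\mathbf 1_{\{|z-\tau|<r\}}.$$
Put $r_\gamma=e^{-\delta_0\gamma^2/2}$ for a fixed $\delta_0\in(\frac16,1)$. This includes the range $\frac{3-\sqrt5}4<\delta_0<\frac12$ used in [MTV].

For even $m\ge2$, the function
$$J_m(y)=\sum_{i=1}^k y_i^m-2\sum_{i<j}\ln(y_j-y_i),\qquad y_1<\dots<y_k,$$
is strictly convex. It tends to $+\infty$ at infinity and at the boundary of its domain. Let $y^{(m)}$ be its unique minimum point.

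**Theorem 1.** *Let $\Omega$ and the weight $h$ satisfy* (A). *Let $k\ge1$ and $\beta_0\ge0$. There exist $w_0\in E_{h,\beta_0}$, weights $h_n\to h$ in $C^2(\overline\Omega)$, bounded numbers $\lambda_n>0$, and solutions $w_n,u_n$ with the same weight $\lambda_nh_n$, with the following properties.*

1. *$w_n\to w_0$ in $C^2(\overline\Omega)$, $u_n\rightharpoonup w_0$ in $H^1_0$, and $\|\nabla u_n\|_2^2\to\beta_0+4\pi k$.*

2. *There are $\gamma_n\to\infty$ and real points $\tau_{n,1}<\dots<\tau_{n,k}$ tending to $0$ such that $\gamma_{n,i}:=u_n(\tau_{n,i})\sim\gamma_n$ and*
$$u_n=w_n+\sum_{i=1}^k\mathcal B[\lambda_nh_n,\gamma_{n,i},\tau_{n,i},r_{\gamma_n}]+o(1)\quad\text{in }H^1_0.$$

3. *$(a_n\gamma_n)^{1/m}\tau_n\to y^{(m)}$ for some $a_n>0$. Here $m=l$ if $\beta_0<8\pi l$, and $m$ is an odd multiple of $l$ otherwise. If $\beta_0>0$, then $a_n\to a_0>0$, the function $w_0$ changes sign, and $w_0(t)\sim a_0t^m$ for real $t\to0$.*

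*In particular, every level $\beta\ge4\pi$ is unstable.*

The last sentence is [MTV, Theorem 1.2]. Items 1–3 give the description in [MTV, Theorem 1.3]: their amplitude parameters $\theta_i$ are zero here, and the $o(1)$ takes the place of their two correctors $\Psi+\Phi$.

That theorem is worded for all $\beta_0\ge0$. However, [MTV, Proposition 2.3] constructs $w_0$ only for $0<\beta_0<8\pi l$, and $\beta_0=0$ is obtained as a diagonal limit. Sections 2–4 below cover all these cases. Section 5 adds the range $\beta_0\ge8\pi l$, in which we do not claim that $m=l$. We also drop the hypothesis $h\in C^{l-2,\alpha}$.

### What is new

The main contribution is the proof. Near a bubble $b$ centred at $\tau$, write $u=b+v$. We replace $f(b+v)$ by $f(b+Tv)$, where $Tv$ is $v$ minus its first-order Taylor polynomial at $\tau$. For $v\in W^{2,4}$ we have $Tv=O(|z-\tau|^{3/2})$. This has three consequences.

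- $Tv$ is exponentially small where the bubble is large, so the equation is almost linear there.
- The linearised Liouville equation has no nonzero solution bounded by $C|\xi|^{3/2}$. So the linear problem is uniformly invertible, with no orthogonality conditions.
- The true equation is recovered when $v(\tau)=0$ and $\nabla v(\tau)=0$. These conditions are read off from the ansatz at leading order.

We therefore avoid the following parts of [MTV]: the second corrector and the parameters $\theta_i$; the higher-order expansions of $B_\gamma$ and $\partial_\gamma B_\gamma$; all derivatives of the ansatz in its parameters; the weighted Poincaré–Sobolev inequalities; and the three expansions of the projected equation.

From [MTV] we keep the choice of weak limit, the scaling that makes it nondegenerate, the lowering of its value at $0$, the use of exact radial profiles, and the function $J_m$. Excluding Fourier modes by a growth rate is familiar in gluing theory [BP, PR]. Composing a bubble with a holomorphic map is classical for Liouville's equation. Lemma 2 is in the spirit of Atkinson and Peletier [AP].

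Besides standard elliptic theory and fixed point theorems, Sections 2–4 use two classical results.

- **Moser's inequality [M].** $\int_\Omega e^{u^2}\le C$ whenever $u\in H^1_0(\Omega)$ and $\|\nabla u\|_2^2\le4\pi$.
- **The Hartman–Wintner theorem [HW].** Let $w\not\equiv0$ be a $C^2$ solution of $\Delta w+cw=0$ in a planar domain, with $c$ continuous. At each zero $z_0$ there are an integer $m\ge1$ and $a\in\mathbb C\setminus\{0\}$ such that
$$2\partial_zw=am(z-z_0)^{m-1}+o(|z-z_0|^{m-1}).$$
In particular the zeros at which $\nabla w=0$ are isolated, so $w\ne0$ almost everywhere.

## 2. Two ODE lemmas

Put $\mu_\gamma=2\gamma^{-1}e^{-\gamma^2/2}$ and $V(\xi)=8(1+|\xi|^2)^{-2}$.

While $B_\gamma>0$, the function $rB_\gamma'(r)$ is negative and decreasing. So $B_\gamma$ first reaches the value $\gamma/6$ at a finite radius $R_\gamma$, with nonzero slope. We continue it harmonically from there:
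$$b_\gamma(z)=\begin{cases}B_\gamma(z),&|z|\le R_\gamma,\\ A_\gamma\ln\frac1{|z|}-M_\gamma,&|z|\ge R_\gamma.\end{cases}$$
The constants $A_\gamma,M_\gamma$ are chosen so that $b_\gamma\in C^1$. The numbers $R_\gamma,A_\gamma,M_\gamma$ are continuous in $\gamma$.

**Lemma 2.** *As $\gamma\to\infty$:*

(a) *$\gamma\big(\gamma-B_\gamma(\mu_\gamma\xi)\big)\to\ln(1+|\xi|^2)$ and $\mu_\gamma^2f'(B_\gamma(\mu_\gamma\xi))\to V(\xi)$, locally uniformly.*

(b) *$\mu_\gamma^2f'(B_\gamma(\mu_\gamma\xi))\le C(1+|\xi|)^{-21/10}$ for $|\xi|\le R_\gamma/\mu_\gamma$.*

(c) *$A_\gamma=\dfrac2\gamma+O(\gamma^{-3})$, $\ M_\gamma=\dfrac{2\ln\gamma}\gamma+O(\gamma^{-1})$, and $\ln\dfrac1{R_\gamma}\sim\dfrac{\gamma^2}{12}$.*

*Proof.* The function $\eta(\xi)=\gamma(\gamma-B_\gamma(\mu_\gamma\xi))$ satisfies
$$\Delta\eta=4(1-\eta/\gamma^2)e^{-2\eta+\eta^2/\gamma^2},\qquad\eta(0)=0.$$
By continuous dependence for the radial initial value problem, $\eta\to\ln(1+|\xi|^2)$ in $C^1_{\rm loc}$. This gives (a).

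Now regard $\eta$ as a function of $s=\ln|\xi|$, for $s\le S:=\ln(R_\gamma/\mu_\gamma)$. In this range $0\le\eta\le\frac56\gamma^2$, so
$$0<\omega:=\eta''=4(1-\eta/\gamma^2)e^{2s-2\eta+\eta^2/\gamma^2}\le4e^{2s-7\eta/6}.$$
Since $\eta'(\ln4)\to\frac{32}{17}>\frac95$, convexity gives $\eta'\ge\frac95$ on $[\ln4,S]$. Hence $\eta\ge\max(0,\frac95s-C)$. This proves (b), because $\mu_\gamma^2f'(B_\gamma)\le12e^{-7\eta/6}$. It also gives
$$\omega\le Ce^{-|s|/10},\qquad \omega\le Ce^{-\eta/18}.$$

Direct differentiation shows that
$$\big(\omega+\eta'(\eta'-2)\big)'=\Big(\frac{2\eta}{\gamma^2}-\frac1{\gamma^2-\eta}\Big)\omega\,\eta',\qquad(\eta-s\eta')'=-s\omega.$$
The first right-hand side is bounded in absolute value by $C\gamma^{-2}(1+\eta)e^{-\eta/18}\eta'$. Integrate both identities over $(-\infty,S]$. Since $\omega(S)$ is exponentially small and $\eta'(S)\ge\frac95$, we get
$$\eta'(S)=2+O(\gamma^{-2}),\qquad \kappa:=\eta(S)-S\eta'(S)=O(1).$$

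The harmonic continuation replaces $\eta$ by its tangent line at $S$. So for $|z|\ge R_\gamma$,
$$b_\gamma(z)=\gamma-\frac1\gamma\Big(\eta'(S)\ln\frac{|z|}{\mu_\gamma}+\kappa\Big).$$
Inserting $\ln(1/\mu_\gamma)=\gamma^2/2+\ln(\gamma/2)$ gives the expansions of $A_\gamma$ and $M_\gamma$. The equation $b_\gamma(R_\gamma)=\gamma/6$ then gives that of $R_\gamma$. ∎

**Lemma 3.** *If $\Delta v+Vv=0$ and $|v(\xi)|\le C|\xi|^{3/2}$ on $\mathbb R^2$, then $v=0$.*

*Proof.* An angular Fourier coefficient of $v$ of order $\pm n$, $n\ge0$, solves
$$\varphi''+r^{-1}\varphi'+(V-n^2r^{-2})\varphi=0.$$
The solutions that are bounded near $0$ are the multiples of
$$r^n\Big(n+\frac{1-r^2}{1+r^2}\Big).$$
This function violates the bound $Cr^{3/2}$ at $0$ if $n\le1$, and at infinity if $n\ge2$. So every coefficient vanishes. ∎

## 3. Gluing

In this section we assume only that $\Omega$ contains $0$ and is symmetric about the real axis. *Even* means invariant under $z\mapsto\bar z$. Let $X$ and $Y$ be the spaces of even functions in $W^{2,4}(\Omega)\cap H^1_0(\Omega)$ and in $L^4(\Omega)$ respectively. We write $\|\cdot\|$ for the $W^{2,4}$ norm. Recall that $X\hookrightarrow C^{1,1/2}(\overline\Omega)$.

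**Proposition 4.** *Let $w_*$ be an even solution with an even weight $K_*$. Assume that $L_*=-\Delta-K_*f'(w_*):X\to Y$ is invertible. Assume also that, for some $a>0$ and some even $m\ge2$,*
$$w_*(0)=0,\qquad\partial_1w_*(t)=amt^{m-1}+o(|t|^{m-1})\quad\text{for real }t\to0.\tag{1}$$
*Let $k\ge1$. For every large $\gamma$ there are a weight $K$, solutions $w,u$ with weight $K$, and real points $\tau_1<\dots<\tau_k$ such that, as $\gamma\to\infty$:*

- *$K\to K_*$ and $w\to w_*$ in $C^2(\overline\Omega)$;*
- *$\gamma_i:=u(\tau_i)\sim\gamma$ and $(a\gamma)^{1/m}\tau\to y^{(m)}$;*
- *$u-w-\sum_i\mathcal B[K,\gamma_i,\tau_i,r_\gamma]\to0$ in $H^1_0$;*
- *$u\to w_*$ in $L^2$ and $\|\nabla u\|_2^2\to\|\nabla w_*\|_2^2+4\pi k$.*

### Step 1. Lowering the background

Since $w_*\neq0$ almost everywhere, the functions $\psi f(w_*)$ with $\psi\in C_c^\infty(\Omega)$ even are dense in $Y$. So we can choose $\psi$ such that $L_*^{-1}(\psi f(w_*))$ does not vanish at $0$.

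The implicit function theorem gives a smooth curve $\sigma\mapsto w_\sigma\in X$ of solutions with weight $K_*+\sigma\psi$, passing through $w_*$ at $\sigma=0$. Its velocity there is $L_*^{-1}(\psi f(w_*))$, so $\sigma\mapsto w_\sigma(0)$ is a local diffeomorphism. Schauder estimates give $\|w_\sigma-w_*\|_{C^2}=O(|\sigma|)$.

Hence for every large $\gamma$ there is an even solution $w$, with an even weight $K$, such that
$$w(0)=-\Big(1+\frac{k-1}m\Big)\frac{2\ln\gamma}\gamma,\qquad\|K-K_*\|_{C^2}+\|w-w_*\|_{C^2}=O\Big(\frac{\ln\gamma}\gamma\Big).\tag{2}$$

### Step 2. The ansatz

Let $\mathbf e=(1,\dots,1)\in\mathbb R^k$. Fix a closed ball $\mathcal P\subset\mathbb R^{2k}$ centred at $(\mathbf e,y^{(m)})$, so small that $\frac12\le q_i\le\frac32$ and $y_1<\dots<y_k$ for all $(q,y)\in\mathcal P$. For $(q,y)\in\mathcal P$ put
$$\gamma_i=\gamma/q_i,\qquad d=(a\gamma)^{-1/m},\qquad\tau_i=dy_i,\qquad\rho_i=|z-\tau_i|.$$
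Write $A_i=A_{\gamma_i}$ and $M_i=M_{\gamma_i}$. All estimates below are uniform on $\mathcal P$ as $\gamma\to\infty$.

To absorb the first-order variation of $K$, we use the holomorphic maps
$$g_i(z)=\sqrt{K(\tau_i)}\,(z-\tau_i)e^{c_i(z-\tau_i)},\qquad c_i=\frac{\partial_1K(\tau_i)}{4K(\tau_i)}.$$
On $\overline\Omega$ we have $C^{-1}\rho_i\le|g_i|\le C\rho_i$. Since $\partial_2K(\tau_i)=0$,
$$|g_i'|^2=K(\tau_i)\big(1+4c_i\operatorname{Re}(z-\tau_i)\big)+O(\rho_i^2)=K+O(\rho_i^2).\tag{3}$$

Put $b_i=b_{\gamma_i}\circ g_i$ and $D_i=\{z\in\Omega:|g_i|<R_{\gamma_i}\}$. Then $b_i$ is even and
$$-\Delta b_i=|g_i'|^2f(b_i)\mathbf 1_{D_i}.$$
By Lemma 2(c), $D_i\subset\{\rho_i<e^{-\gamma}\}$. In particular the sets $D_i$ are disjoint.

Let $H_i$ be the harmonic function in $\Omega$ with boundary values $\ln|g_i|$. It is bounded in $C^2(\overline\Omega)$. Define
$$U_i=b_i+M_i+A_iH_i\in X,\qquad U=\sum_iU_i.$$
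The function $G_i=H_i-\ln|g_i|$ is $2\pi$ times the Green function with pole $\tau_i$, and $G_i+\ln\rho_i$ is bounded in $C^2(\overline\Omega)$. By construction and the maximum principle,
$$0\le U_i=b_i+o(1)\ \text{ in }\Omega,\qquad U_i=A_iG_i\ \text{ outside }D_i,\qquad\int_\Omega(-\Delta U_i)=2\pi A_i.\tag{4}$$

Finally, put $\mu_i=\mu_{\gamma_i}/\sqrt{K(\tau_i)}$ and
$$W_i(\xi)=\mu_i^2\,\big(Kf'(b_i)\mathbf 1_{D_i}\big)(\tau_i+\mu_i\xi).$$
Since $g_i(\tau_i+\mu_i\xi)=\mu_{\gamma_i}\xi e^{c_i\mu_i\xi}$, Lemma 2 gives
$$W_i\to V\ \text{ locally uniformly},\qquad0\le W_i\le C(1+|\xi|)^{-21/10}.\tag{5}$$
As $(1+|\xi|)^{-3/5}\in L^4(\mathbb R^2)$, scaling back yields
$$\sup_{D_i}\rho_i^2f'(b_i)\le C,\qquad\|\rho_i^{3/2}f'(b_i)\|_{L^4(D_i)}\le C.\tag{6}$$

### Step 3. The modified equation

We look for $u=w+U+\phi$ with $\phi\in X$. Then
$$u=b_i+s_i+\phi,\qquad\text{where } s_i:=w+M_i+A_iH_i+\sum_{j\ne i}U_j.$$
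On $\{\rho_i<e^{-\gamma}\}$ we have $|\nabla^2s_i|\le C(1+\gamma^{-1}d^{-2})\le C$, because $m\ge2$.

Let
$$T_iv=v-v(\tau_i)-\nabla v(\tau_i)\cdot(z-\tau_i).$$
This operation preserves evenness, and on $D_i$
$$|T_is_i|\le C\rho_i^2,\qquad|T_i\phi|+\rho_i|\nabla T_i\phi|\le C\rho_i^{3/2}\|\phi\|.\tag{7}$$

We first solve the modified equation
$$-\Delta u=\begin{cases}Kf\big(b_i+T_i(s_i+\phi)\big)&\text{in each }D_i,\\ Kf(u)&\text{in }\Omega':=\Omega\setminus\bigcup_iD_i.\end{cases}\tag{8}$$
It is the true equation whenever $s_i+\phi$ and its gradient vanish at $\tau_i$ for every $i$.

Equation (8) reads $-\Delta\phi=F(\phi)$, where
$$F(\phi)=\begin{cases}Kf(b_i+T_is_i+T_i\phi)-|g_i'|^2f(b_i)-Kf(w)&\text{in }D_i,\\ Kf(w+U+\phi)-Kf(w)&\text{in }\Omega'.\end{cases}$$
Split $F=\Lambda+Q$, with linear part
$$\Lambda\phi=Kf'(w)\phi+\sum_i\mathbf 1_{D_i}Kf'(b_i)T_i\phi.$$
We claim that, for $\|\phi\|,\|\tilde\phi\|\le\gamma^{-1/2}$,
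$$\|Q(0)\|_4\le C/\gamma,\qquad\|Q(\phi)-Q(\tilde\phi)\|_4\le o(1)\|\phi-\tilde\phi\|.\tag{9}$$

*Estimate on $D_i$.* All the Taylor remainders are $O(e^{-\gamma})$ by (7). Since $|f''(t)|\le6|t|f'(t)$ and $0<b_i\le2\gamma$,
$$f'(b_i+t)=(1+o(1))f'(b_i)\qquad\text{for }t=O(e^{-\gamma}).$$
The mean value theorem, together with (3), (6), (7) and $|f|\le f'$, gives
$$|Q(0)|\le C\rho_i^2f'(b_i)+C\le C,$$
$$|Q(\phi)-Q(\tilde\phi)|\le\big(o(1)\rho_i^{3/2}f'(b_i)+C\big)\|\phi-\tilde\phi\|.$$
Now (6) and $|D_i|\le\pi e^{-2\gamma}$ give (9) on $D_i$.

*Estimate on $\Omega'$.* Given a point of $\Omega'$, let $\tau_i$ be the nearest centre. For $j\ne i$ we have $\rho_j\ge d/C$, so $U_j=o(1)$. Since $b_i\le\gamma_i/6$, (4) gives
$$U_i^2\le(\gamma_i/6+1)A_iG_i=\big(\tfrac13+o(1)\big)G_i.$$
Consequently, for $|t|\le|w|+U+1$,
$$|f'(t)|+|f''(t)|\le Ce^{\frac{11}{10}U_i^2}\le Ce^{\frac25G_i}\le C\rho_i^{-2/5}.$$
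Also $U\le C\gamma^{-1}(1+|\ln\rho_i|)$. Put $Z=\sum_j\rho_j^{-2/5}(1+|\ln\rho_j|)$. The mean value theorem gives
$$|Q(0)|\le C\gamma^{-1}Z,\qquad|Q(\phi)-Q(\tilde\phi)|\le C\gamma^{-1/2}Z\,\|\phi-\tilde\phi\|.$$
Since $Z$ is bounded in $L^4(\Omega)$, this proves (9).

### Step 4. Solving the modified equation

Let $\mathcal L=-\Delta-\Lambda$. We claim that for large $\gamma$
$$\|\phi\|\le C\|\mathcal L\phi\|_4\qquad\text{for all }\phi\in X.\tag{10}$$

Suppose not. Then, along some sequence $\gamma\to\infty$ with parameters in $\mathcal P$, there are functions with $\|\phi\|=1$ and $\|\mathcal L\phi\|_4\to0$. Fix $i$ and put
$$v(\xi)=\mu_i^{-3/2}(T_i\phi)(\tau_i+\mu_i\xi).$$
The rescaled sets $D_i$ exhaust $\mathbb R^2$. On them, (7) gives $|v|\le C|\xi|^{3/2}$ and $|\nabla v|\le C|\xi|^{1/2}$, and
$$-\Delta v-W_iv=\mu_i^{1/2}\big(\mathcal L\phi+Kf'(w)\phi\big)(\tau_i+\mu_i\xi).$$
On any fixed disc, the right-hand side has $L^4$ norm at most $\|\mathcal L\phi\|_4+O(\mu_i^{1/2})$, which tends to $0$. By Arzelà–Ascoli, (5) and Lemma 3, $v\to0$ locally uniformly.

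Since $|W_iv|\le C(1+|\xi|)^{-3/5}$, dominated convergence gives
$$\|Kf'(b_i)T_i\phi\|_{L^4(D_i)}=\|W_iv\|_{L^4(\mathbb R^2)}\to0.$$
This holds for each $i$. With (2) it implies $\|L_*\phi\|_4\to0$, which contradicts the invertibility of $L_*$. So (10) holds.

The operator $\Lambda:X\to Y$ is compact, because it is bounded for the $C^1$ norm. By (10) and the Fredholm alternative, $\mathcal L$ has a uniformly bounded inverse. By (9), $\mathcal L^{-1}Q$ is then a contraction of the ball $\|\phi\|\le\gamma^{-1/2}$ into itself. Its fixed point solves (8) and satisfies
$$\|\phi\|\le C/\gamma.\tag{11}$$

For fixed $\gamma$, this fixed point depends continuously on $(q,y)$. Indeed, mark a second parameter value by tildes. Then
$$\tilde{\mathcal L}(\tilde\phi-\phi)=\tilde Q(\tilde\phi)-\tilde Q(\phi)+\tilde F(\phi)-F(\phi).$$
So (9) and (10) give $\|\tilde\phi-\phi\|\le C\|\tilde F(\phi)-F(\phi)\|_4$. The right-hand side tends to $0$ as $(\tilde q,\tilde y)\to(q,y)$ by bounded convergence, since the curves $\partial D_i$ have measure zero.

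### Step 5. Choosing the parameters

Put $v_i=s_i+\phi$. By evenness $\partial_2v_i(\tau_i)=0$, so it remains to solve $v_i(\tau_i)=\partial_1v_i(\tau_i)=0$. By (4) and (11),
$$v_i(\tau_i)=w(\tau_i)+M_i+\sum_{j\ne i}A_j\ln\frac1{|\tau_i-\tau_j|}+O(\gamma^{-1}),$$
$$\partial_1v_i(\tau_i)=\partial_1w(\tau_i)-\sum_{j\ne i}\frac{A_j}{\tau_i-\tau_j}+O(\gamma^{-1}).$$
Since $a\gamma d^m=1$ and $d\ln\gamma\to0$, (1) and (2) give
$$w(\tau_i)=w(0)+O(\gamma^{-1}),\qquad\gamma d\,\partial_1w(\tau_i)=my_i^{m-1}+o(1).$$
Inserting Lemma 2(c) and the value of $w(0)$, we find
$$P_i:=\frac\gamma{2\ln\gamma}\,v_i(\tau_i)=(q_i-1)+\frac1m\sum_{j\ne i}(q_j-1)+o(1),$$
$$N_i:=\gamma d\,\partial_1v_i(\tau_i)=\partial_iJ_m(y)-2\sum_{j\ne i}\frac{q_j-1}{y_i-y_j}+o(1).$$

The matrix $\Theta=(1-\frac1m)I+\frac1m\mathbf e\mathbf e^{T}$ is positive definite. Put
$$\hat P=\Theta^{-1}P,\qquad\hat N_i=N_i+2\sum_{j\ne i}\frac{\hat P_j}{y_i-y_j}.$$
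The continuous field $(\hat P,\hat N)$ has the same zeros as $(P,N)$. It converges uniformly on $\mathcal P$ to $(q-\mathbf e,\nabla J_m(y))$.

By strict convexity, this limit has positive scalar product with $(q-\mathbf e,y-y^{(m)})$ except at the centre of $\mathcal P$. So for large $\gamma$ the field $(\hat P,\hat N)$ points outward on $\partial\mathcal P$, and by Brouwer's theorem it has a zero. These zeros tend to the centre as $\gamma\to\infty$.

At such a zero, $u=w+U+\phi$ is a solution with weight $K$. Moreover $u(\tau_i)=b_i(\tau_i)=\gamma_i\sim\gamma$ and $\tau/d\to y^{(m)}$.

### Step 6. The energy

Let $\mathcal B_i=\mathcal B[K,\gamma_i,\tau_i,r_\gamma]$. Let $U_i^0$ be defined like $U_i$ but with $c_i=0$; it satisfies the analogue of (4). Since $\gamma_i\sim\gamma$ and $\frac16<\delta_0<1$, Lemma 2(c) gives $\mu_i\ll r_\gamma\ll R_{\gamma_i}$. Hence $0\le-\Delta\mathcal B_i\le-\Delta U_i^0$, and so $0\le\mathcal B_i\le U_i^0$.

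Thus $U_i$ and $\mathcal B_i$ are both superharmonic and bounded by $\gamma_i+o(1)$, and their Laplacians have mass at most $2\pi A_i$. Integrating by parts,
$$\|\nabla U_i\|_2^2\le4\pi+o(1),\qquad\|\nabla\mathcal B_i\|_2^2\le4\pi+o(1).$$
On the other hand, Lemma 2(a) gives $\mu_i^2(-U_i\Delta\mathcal B_i)(\tau_i+\mu_i\xi)\to V(\xi)/2$. By Fatou's lemma,
$$\liminf\int_\Omega\nabla U_i\cdot\nabla\mathcal B_i\ge\frac12\int_{\mathbb R^2}V=4\pi.$$
Therefore $\|\nabla(U_i-\mathcal B_i)\|_2\to0$ and $\|\nabla U_i\|_2^2\to4\pi$.

The functions $w$ and $U_j$, $j\ne i$, are uniformly bounded on $D_i$. By (4), their $H^1_0$ products with $U_i$ are $O(A_i)=o(1)$. Also $\|U_i\|_2\to0$ by (4). Together with (11), this proves Proposition 4. ∎

## 4. Proof of Theorem 1

Assume (A). Let $\mathcal H\subset H^1_0(\Omega)$ be the subspace of functions that are even across each line $\ell_{2j}$ and odd across each line $\ell_{2j+1}$. If $w\in\mathcal H$, then $(-\Delta)^{-1}(hf(w))\in\mathcal H$. So constrained critical points of $I_h$ in $\mathcal H$ are solutions. Let $\Sigma=\Omega\cap\{|\arg z|<\pi/(2l)\}$.

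**Behaviour at the origin.** Let $w\in\mathcal H$ be a nonzero solution. Then $w(0)=0$, and the Hartman–Wintner theorem gives
$$w=\operatorname{Re}(az^m)+o(|z|^m),$$
with the corresponding expansion of the gradient. Evenness across $\ell_0$ makes $a$ real. Vanishing on $\ell_1$ makes $m$ an odd multiple of $l$. So one of $\pm w$ satisfies (1). If $w\ge0$ in $\Sigma$, then necessarily $a>0$ and $m=l$.

**Existence for $0<\beta_0<8\pi l$.** Consider the ball $\|\nabla w\|_2^2\le\beta_0$ in $\mathcal H$. For $w$ in this ball, $w\mathbf 1_\Sigma\in H^1_0(\Omega)$ has energy at most $\beta_0/(2l)<4\pi$. By Moser's inequality and symmetry, $e^{w^2}$ is bounded in some $L^p$ with $p>1$. So $I_h$ is weakly continuous on the ball and attains its maximum. The maximum lies on the sphere, since $I_h(tw)$ increases with $t>0$.

Replace the maximiser $w$ by $|w|\operatorname{sign}(\operatorname{Re}z^l)$. This gives $w\in\mathcal H\cap E_{h,\beta_0}$ with $w\ge0$ in $\Sigma$.

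Its multiplier $\lambda$ is bounded independently of $\beta_0$. To see this, fix a disc $D\Subset\Sigma$ with first Dirichlet eigenvalue $\nu$ and eigenfunction $\varphi>0$. Green's formula gives
$$\lambda\min h\int_Dw\varphi\le\int_D(-\Delta w)\varphi\le\nu\int_Dw\varphi,$$
so $\lambda\le\nu/\min h$.

**Nondegeneracy.** Let $w\ne0$ be a solution with weight $K$. For $t>0$, the function $tw$ is a solution with weight $Ke^{(1-t^2)w^2}$. This weight tends to $K$ in $C^2(\overline\Omega)$ as $t\to1$. The linearised operator at $tw$ is
$$-\Delta-Ke^{w^2}(1+2t^2w^2).$$
Dirichlet kernels belonging to distinct values of $t$ are orthogonal in the separable space $L^2(Kw^2e^{w^2}dx)$. Since $w\ne0$ almost everywhere, only countably many of these kernels are nontrivial. For every other $t$ the operator is invertible.

**Conclusion.** We choose solutions $\bar w_n\in\mathcal H$ that satisfy (1), have weights $\lambda_nh$ with $\lambda_n$ bounded, and converge to some $w_0\in E_{h,\beta_0}$ in $C^2(\overline\Omega)$.

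- If $0<\beta_0<8\pi l$, let $\bar w_n=w_0$ be the maximiser above.
- If $\beta_0=0$, let $\bar w_n$ be the maximiser of energy $1/n$. Moser's and Hölder's inequalities give $\|f(\bar w_n)\|_4\to0$. Elliptic estimates then give $\bar w_n\to w_0=0$ in $C^2(\overline\Omega)$.
- If $\beta_0\ge8\pi l$, let $\bar w_n=w_0$ be given by Lemma 5 below, with its sign chosen so that (1) holds.

Pick $t_n\to1$ such that $t_n\bar w_n$ is nondegenerate. Let $a_n$ be the coefficient of $t_n\bar w_n$ in (1). Apply Proposition 4 to
$$w_*=t_n\bar w_n,\qquad K_*=\lambda_nh\,e^{(1-t_n^2)\bar w_n^2}.$$
Choose $\gamma=\gamma_n\ge n$ so large that $|\tau|$, $\|K-K_*\|_{C^2}/\lambda_n$ and the errors in all the other limits of the proposition are below $1/n$. Then $h_n=K/\lambda_n$, $w_n=w$ and $u_n=u$ satisfy items 1–3.

Finally, any $\beta\ge4\pi$ can be written as $\beta_0+4\pi k$ with $k\ge1$ and $0\le\beta_0<4\pi$. The corresponding solutions have bounded multipliers, energies tending to $\beta$, and $\max u_n\to\infty$. So $\beta$ is unstable. ∎

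## 5. Supplement: weak limits of large energy

This section is used only for $\beta_0\ge8\pi l$.

**Lemma 5.** *Under* (A), *the set $\mathcal H\cap E_{h,\beta_0}$ is nonempty for every $\beta_0>0$.*

*Proof.* We use the Lusternik–Schnirelmann theorem in the following form [Z, Chapter 44]. Let $\Phi$ be an even $C^1$ functional on an infinite-dimensional separable Hilbert space, with $\Phi(0)=0$ and $\Phi'(v)v>0$ for $v\ne0$. Suppose that $\Phi'$ maps weakly convergent sequences to strongly convergent ones. Then on each sphere centred at $0$, $\Phi$ has a sequence of constrained critical points converging weakly to $0$.

Let $f_1(t)=te^{\min(t^2,1)}$ and $F_1(t)=\int_0^tf_1$. Apply the theorem to $\Phi(v)=\int_\Omega hF_1(v)$ on $\mathcal H$. Since $f_1$ is odd, we obtain $v_n\rightharpoonup0$ in $\mathcal H$ with
$$-\Delta v_n=\lambda_nhf_1(v_n),\qquad\beta_0=\|\nabla v_n\|_2^2=\lambda_n\int_\Omega hv_nf_1(v_n).$$
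Thus $\lambda_n\|v_n\|_2^2$ lies between two positive constants, and so $\lambda_n\to\infty$.

Let $z_n$ be a maximum point of $|v_n|$. Put $\hat v_n(\xi)=v_n(z_n+\xi/\sqrt{\lambda_n})$, extended by zero. These functions are bounded in $H^1(\mathbb R^2)$. They satisfy $|\Delta\hat v_n|\le C|\hat v_n|$ in the rescaled domains, whose boundaries flatten. Local interior and boundary estimates therefore make them uniformly bounded and uniformly Lipschitz.

A subsequence converges locally uniformly to some $v\in H^1_0(\Pi)$, where $\Pi$ is the plane or a half-plane. It satisfies $-\Delta v=cf_1(v)$ in $\Pi$ for a constant $c>0$. By odd reflection we may assume that $\Pi=\mathbb R^2$.

Test the equation with $\chi(\xi/R)\,\xi\cdot\nabla v$, where $\chi$ is a cutoff equal to $1$ near $0$, and let $R\to\infty$. This gives the planar Pohozaev identity $\int_{\mathbb R^2}F_1(v)=0$, so $v=0$.

Hence $\|v_n\|_\infty=|\hat v_n(0)|\to0$ along the subsequence. Eventually $f_1(v_n)=f(v_n)$, and then $v_n\in E_{h,\beta_0}$. ∎
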